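\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}

\title{Sequential Maximization Beyond Submodularity:\\ Optimal Rankings and a Separation from Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform ranks $n$ products for users who each inspect a prefix of the ranking. When the value of each prefix is monotone submodular, Asadpour, Niazadeh, Saberi and Shameli gave an optimal $(1-1/e)$-approximation. They asked whether $1-e^{-\gamma}$ is attainable when the functions only have submodularity ratio $\gamma$, and proposed to obtain this factor by proving it for all matroids.

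We settle both questions. First, we give a deterministic $(1-e^{-\gamma}-\eps)$-approximation for the ranking problem that runs in time $n^{O(1/\eps)}$. Under any number of group constraints, we obtain the same factor in both criteria. For every $\gamma<1$, the factor and the running time are optimal: $n^{\Omega(1/\eps)}$ value queries are necessary, so the loss of $\eps$ cannot be removed. Second, for every $\gamma<1$, the factor $1-e^{-\gamma}$ cannot be approached on partition matroids. The best factor for general matroids is $\Theta(\gamma^{3/2})$. The algorithmic half of this statement improves on the previous order $\gamma^2\log(1/\gamma)$.
\end{abstract}

\section{Introduction}

An online retailer answers a search with a ranked list, and shoppers differ in how far down the list they read. \citet{ANSS} model this by one set function $f_i$ for each patience level $i$, giving the probability of a purchase from the first $i$ products. They assume that these functions are submodular, as is the case when products are substitutes. The assumption fails as soon as displaying one product can make another more attractive.

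The standard way to allow limited complementarity is due to \citet{DK}. Write $f(T\mid S)=f(S\cup T)-f(S)$. For $\gamma\in(0,1]$, we call $f$ \emph{$\gamma$-weakly submodular} if it is non-negative and monotone and
\begin{equation}\label{eq:weak}
\gamma\, f(T\mid S)\le\sum_{x\in T}f(x\mid S)\qquad\text{for all sets }S,T.
\end{equation}
The case $\gamma=1$ is monotone submodularity. The class is closed under non-negative linear combinations, so we absorb the proportion of users with patience $i$ into $f_i$. For a permutation $\pi$ of $[n]$, let $\pi[i]=\{\pi_1,\dots,\pi_i\}$. We study the two problems of Asadpour et al.\ for every $\gamma$.

\begin{problem}[Sequential Weakly Submodular Maximization]\label{p:seq}
Given $\gamma$-weakly submodular functions $f_1,\dots,f_n$ on $[n]$, find a permutation $\pi$ maximizing $F(\pi)=\sum_{i=1}^n f_i(\pi[i])$.
\end{problem}

\begin{problem}[The Problem with Group Constraints]\label{p:grp}
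Given objectives $F_0,F_1,\dots,F_L$ of the form above and thresholds $T_1,\dots,T_L\ge0$, find a distribution over permutations that maximizes $\E F_0(\pi)$ subject to $\E F_l(\pi)\ge T_l$ for all $l\in[L]$.
\end{problem}

Functions are accessed through value oracles, and $\OPT$ denotes the optimal value of the problem at hand. Running times suppress a polynomial in the encoding length of the numbers involved. Our lower bounds count queries only and need no complexity assumption.

\subsection{Overview of Technical Contributions}

\paragraph{An optimal algorithm for every $\gamma$.}
Theorem~\ref{t:main} gives a deterministic $(1-e^{-\gamma}-\eps)$-approximation for Problem~\ref{p:seq} in time $n^{O(1/\eps)}$. The algorithm does no rounding. It repeatedly draws a random position and makes a greedy choice for it, passing over prefixes that are already full. A maximal inequality shows that the prefix of length $i$ is passed over in only an $O(1/\sqrt i)$ fraction of the steps. We pay for this loss by guessing about $\sqrt i$ of the first $i$ products of an optimal ranking, for $i$ up to order $1/\eps^2$. Theorem~\ref{t:grp} extends the guarantee to both criteria of Problem~\ref{p:grp}.

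\paragraph{A matching lower bound.}
Theorem~\ref{t:lower} shows that $n^{\Omega(1/\eps)}$ queries are needed for each fixed $\gamma<1$, even with two patience levels. Thus the exact factor $1-e^{-\gamma}$ is not attainable in polynomial time, although it is attainable when $\gamma=1$ or when there is one patience level. The hard instance turns the $\sqrt i$ fluctuations of our algorithm into a loss for every algorithm.

\paragraph{A separation from matroids.}
Asadpour et al.\ reduce ranking to maximization over a laminar matroid. Theorem~\ref{t:mat} shows that, for every $\gamma<1$, no efficient algorithm for all laminar matroids can match Theorem~\ref{t:main}. It also places the best factor for general matroids between $\gamma^{3/2}/6$ and $\sqrt2\,\gamma^{3/2}$. The algorithm uses a new rounding step, which we analyze by counting clusters in an exchange graph.

\subsection{Related Work}

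For $\gamma=1$, \citet{ANSS} obtain $1-1/e$ for Problem~\ref{p:seq}, which is optimal \citep{NW,Feige}. For Problem~\ref{p:grp} they obtain $(1-1/e)^2$ in both criteria, and \citet{TY} improve this to $1-1/e$. We use the ellipsoid approach of Tang and Yuan to pass from Theorem~\ref{t:main} to Theorem~\ref{t:grp}. Our improvements in approximation factor concern $\gamma<1$.

Under a cardinality constraint, greedy achieves $1-e^{-\gamma}$ \citep{DK}, and this is optimal \citep{HFWK}. For matroids, \citet{CFK} obtain $(1+1/\gamma)^{-2}$, and \citet{TW} do better under an additional hypothesis. The best previous factor, due to \citet{Fu}, is arbitrarily close to
\[
\rho_\gamma=1-\Big(\frac{\gamma}{2-\gamma}\Big)^{\gamma^2/(2(1-\gamma))}.
\]
Through the matroid reduction, this is also the best previous factor that we know for Problem~\ref{p:seq}. It is below $1-e^{-\gamma}$ for all $\gamma<1$. At $\gamma=1/2$ the two factors are $0.240$ and $0.393$, and $\rho_\gamma\sim\frac12\gamma^2\ln(1/\gamma)$ as $\gamma\to0$. Fu et al.\ also show that their algorithm can fall short of $1-e^{-\gamma}$. Our lower bounds apply to all algorithms.

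The questions answered here come from the discussion of approximate submodularity in the appendix of \citet{ANSS}. That discussion also states a factor $1-2^{-\gamma}$ for Problem~\ref{p:seq}, on the premise that greedy achieves this factor on matroids. The premise fails: greedy has no constant factor on matroids when $\gamma<1$ \citep{FW,Zhang}. Theorem~\ref{t:main} exceeds the stated factor in any case.

We draw on several established techniques: randomized greedy choices \citep{BFNS}, partial enumeration \citep{Svi}, derandomization through distributions of small support \citep{BF}, continuous greedy \citep{CCPV}, rounding by base exchanges \citep{CVZ}, and hiding a planted optimum from an oracle \citep{NW,HFWK}.

\section{Sequential Weakly Submodular Maximization for User Engagement}

A \emph{seed} is a set $P\subseteq[n]$ of positions together with a product $s_p$ for each $p\in P$. Algorithm~\ref{a:main} completes a seed to a ranking. Our final algorithm runs a derandomized version of it on every seed of size $O(1/\eps)$ and returns the best result.

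\begin{algorithm}[ht]
\caption{Greedy Completion at Random Positions}\label{a:main}
\begin{algorithmic}[1]
\State \textbf{Input}: $f_1,\dots,f_n$ and a seed; \textbf{Output}: a permutation.
\State Let $Q=[n]\setminus P$, $m=|Q|$, $c_i=|Q\cap[i]|$ and $S_i=\{s_p:p\in P\cap[i]\}$.
\For{$t=0,\dots,m-1$}
\State Let $N_i(t)$ be the number of draws among $q_1,\dots,q_t$ that are at most $i$.
\State Let $z_t=\max\{i\in\{0,\dots,n\}:N_i(t)\ge c_i\}$, where $N_0(t)=c_0=0$.
\State Draw $q_{t+1}$ uniformly from $Q$, independently of the past. Let $p=\max\{q_{t+1},z_t+1\}$.
\State Choose $x\in[n]$ maximizing $\sum_{i\ge p}f_i(x\mid S_i)$, and add $x$ to $S_i$ for every $i\ge p$.
\EndFor
\State List $S_1$, then $S_2\setminus S_1$, and so on, followed by the unused products.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t:main}
For every $\eps\in(0,1)$, there is a deterministic algorithm for Problem~\ref{p:seq} that runs in time $n^{O(1/\eps)}$ and returns $\pi$ with $F(\pi)\ge(1-e^{-\gamma}-\eps)\OPT$. The algorithm does not need to know $\gamma$.
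\end{theorem}

\subsection{Analyzing Algorithm~\ref{a:main}}

Let $V_t$ be the value of $\sum_i f_i(S_i)$ after $t$ draws. Fix an optimal permutation $(o_1,\dots,o_n)$ and let $v_i=f_i(\{o_1,\dots,o_i\})$, so that $\OPT=\sum_i v_i$.

\paragraph{(I) Feasibility.}
Since $N_n(t)=t<m=c_n$, we have $z_t<n$, so $p$ is always a valid position. A step adds to $S_i$ only if $q_{t+1}\le i$ and $N_i(t)<c_i$. Each such step increases $N_i$, so there are at most $c_i$ of them. Hence $|S_i|\le|P\cap[i]|+c_i=i$. The sets $S_i$ are nested, so the output satisfies $S_i\subseteq\pi[i]$ and $F(\pi)\ge V_m$.

\paragraph{(II) The cost of full prefixes.}
Call a seed \emph{correct} if $s_p=o_p$ for all $p\in P$. For such a seed, define
\[
\Delta_i=v_i-f_i(\{o_p:p\in P\cap[i]\})\in[0,v_i],\qquad \eta_i=\min\{1,2/\sqrt{c_i}\},
\]
with $\eta_i=1$ if $c_i=0$.

\begin{lemma}\label{l:greedy}
For a correct seed, $\OPT-\E V_m\le\sum_i(e^{-\gamma}+\gamma\eta_i)\Delta_i$.
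\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Otherwise, condition on the first $t$ draws. If the next draw is $q$, then $o_q$ is a candidate in the greedy choice. The expected gain is therefore at least
\[
\frac1m\sum_{i>z_t}\ \sum_{q\in Q\cap[i]}f_i(o_q\mid S_i)
\ \ge\ \frac\gamma m\sum_{i>z_t}\big(v_i-f_i(S_i)\big)
\ \ge\ \frac\gamma m\Big(\OPT-V_t-\sum_{i\le z_t}\Delta_i\Big).
\]
The first inequality is \eqref{eq:weak}, and both use that $S_i$ contains $o_p$ for all $p\in P\cap[i]$. Consequently,
\begin{equation}\label{eq:rec}
\OPT-\E V_{t+1}\le\Big(1-\frac\gamma m\Big)(\OPT-\E V_t)+\frac\gamma m\sum_i\Delta_i\,\PP[z_t\ge i].
\end{equation}
Since $\OPT-V_0=\sum_i\Delta_i$, iterating \eqref{eq:rec} proves the lemma once we show that
\begin{equation}\label{eq:full}
\frac1m\sum_{t=0}^{m-1}\PP[z_t\ge i]\le\eta_i.
\end{equation}
The left side is at most $1$, so assume $c_i\ge1$. Fix $t$ and let $X_j=N_j(t)/c_j$ for $j\ge i$. Given $N_n(t),\dots,N_j(t)$, the draws that fall in $[j]$ are uniform on $Q\cap[j]$. Thus $X_n,X_{n-1},\dots,X_i$ is a martingale starting at $t/m$. As $N_i(t)$ is binomial with parameters $t$ and $c_i/m$, the variance of $X_i$ is at most $1/c_i$. Kolmogorov's maximal inequality for martingales gives
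\[
\PP[z_t\ge i]=\PP\Big[\max_{j\ge i}X_j\ge1\Big]\le\frac{1}{c_i(1-t/m)^2}.
\]
The left side of \eqref{eq:full} is therefore at most $\int_0^\infty\min\{1,1/(c_iu^2)\}\,du=2/\sqrt{c_i}$.
\end{proof}

\paragraph{(III) Removing the randomness.}

\begin{lemma}\label{l:derand}
A deterministic polynomial-time algorithm maps each seed to a permutation $\pi$ so that $\OPT-F(\pi)\le\sum_i(e^{-\gamma}+\gamma\eta_i)\Delta_i$ whenever the seed is correct.
\end{lemma}

\begin{proof}
Break ties in Algorithm~\ref{a:main} by a fixed rule. For a history $h=(q_1,\dots,q_t)$, $0\le s<m$ and $i\in[n]$, let $Y_{s,i}(h)=\PP[z_s\ge i\mid h]$ under uniform draws. This number is computable in polynomial time: a dynamic program over the pairs $(j,N_j(s))$ counts the continuations in which $N_j(s)<c_j$ for all $j\ge i$.

We maintain an explicit distribution over histories of length $t$. To advance, split each history into its $m$ extensions with equal weights. This preserves every $\E Y_{s,i}$. Then replace the weights by a basic non-negative solution of the linear equations that fix the total weight, $\E V_{t+1}$ and every $\E Y_{s,i}$. At most $n^2+2$ histories remain. Each round multiplies the common denominator of the weights by an integer of polynomial length, so the procedure takes polynomial time.

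The gain in Lemma~\ref{l:greedy} was bounded for each history separately, so \eqref{eq:rec} holds for the maintained distributions. At time $t$ the probability of $z_t\ge i$ is $\E Y_{t,i}$, which has been preserved, so \eqref{eq:full} holds as well. Return the best permutation in the final support.
\end{proof}

\paragraph{(IV) A small seed suffices.}
We need a sampling inequality, a version of which appears in the analysis of \citet{CFK}.

\begin{lemma}\label{l:sample}
Let $f$ be $\gamma$-weakly submodular and $u\in(0,1]$. If $A\subseteq O$ omits each element of $O$ independently with probability at most $u$, then $f(O)-\E f(A)\le u^\gamma f(O)$.
\end{lemma}

\begin{proof}
By monotonicity, assume that all the probabilities equal $u$, and let $\phi(u)=f(O)-\E f(A)$. Then $u\phi'(u)=\sum_{x\in O}\E f(x\mid A)\ge\gamma\phi(u)$. So $\phi(u)/u^\gamma$ is non-decreasing, and $\phi(1)\le f(O)$.
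\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $K=\lceil(24/\eps)^2\rceil$ and $H=\lceil400\sqrt K\rceil=O(1/\eps)$. Apply Lemma~\ref{l:derand} to each of the $n^{O(H)}$ seeds with $|P|\le H$, and return the best permutation.

For the analysis, let $u_p=\max\{1/16,\,1-33/\sqrt p\}$ for $p\le K$ and $u_p=1$ for $p>K$. Form a random correct seed by leaving each position $p$ out of $P$ independently with probability $u_p$. Since $u_p$ is non-decreasing, Lemma~\ref{l:sample} gives $\E\Delta_i\le u_i^\gamma v_i$. Also, $\eta_i^2\le8/(c_i+1)$, and $c_i$ dominates a binomial variable with parameters $i$ and $1/16$. Hence $\E[1/(c_i+1)]\le16/(i+1)$ and $\E\eta_i\le12/\sqrt i$.

We bound $E_i=\E[(e^{-\gamma}+\gamma\eta_i)\Delta_i]$ in three cases.
\begin{itemize}
\item If $u_i=1/16$, then $E_i\le(e^{-\gamma}+\gamma)16^{-\gamma}v_i\le e^{-\gamma}v_i$, because $1+\gamma e^\gamma\le e^{e\gamma}\le16^\gamma$.
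\item If $u_i=1-33/\sqrt i$, then $E_i\le\big(e^{-\gamma}(1-33\gamma/\sqrt i)+12\gamma/\sqrt i\big)v_i\le e^{-\gamma}v_i$, because $33/e>12$.
\item If $i>K$, then $E_i\le(e^{-\gamma}+12/\sqrt K)v_i\le(e^{-\gamma}+\eps/2)v_i$.
\end{itemize}
So Lemma~\ref{l:derand}, applied to the random seed, yields expected value at least $(1-e^{-\gamma}-\eps/2)\OPT$. Finally, $\E|P|\le66\sqrt K\le H/6$, and the Chernoff bound gives $\PP[|P|>H]\le2^{-H}\le\eps/2$. Seeds with $|P|>H$ therefore contribute at most $(\eps/2)\OPT$ to the expectation, and some enumerated seed achieves the claimed value.
\end{proof}

\section{Sequential Weakly Submodular Maximization with Group Constraints}

A distribution is a \emph{bi-criteria $(\alpha,\alpha')$-approximation} for a feasible instance of Problem~\ref{p:grp} if $\E F_0(\pi)\ge\alpha\OPT$ and $\E F_l(\pi)\ge\alpha'T_l$ for all $l\in[L]$.

\begin{theorem}\label{t:grp}
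Given $\gamma$, $\eps\in(0,1)$ and a feasible instance of Problem~\ref{p:grp}, a deterministic algorithm finds a bi-criteria $(1-e^{-\gamma}-\eps,\,1-e^{-\gamma}-\eps)$-approximation in time $n^{O(1/\eps)}\mathrm{poly}(L)$. The distribution is supported on at most $L+1$ permutations.
\end{theorem}

\begin{proof}
We use the ellipsoid method in the following form \citep[Chapter~6]{GLS}. Given a separation oracle for a polytope whose inequalities have polynomial encoding length, it finds in oracle-polynomial time either a point of the polytope or an infeasible system of inequalities returned by the oracle.

We may assume that $\eps<1-e^{-\gamma}$. Let $\delta=\eps/3$, and choose a rational $\rho$ between $1-e^{-\gamma}-\delta$ and $1-e^{-\gamma}-\delta/2$. Problem~\ref{p:grp} is a linear program with $L+1$ constraints, so $\OPT$ has polynomial encoding length. By trying $0$ and polynomially many integer powers of $1-\delta$, we may assume that we have $T_0\in[(1-\delta)\OPT,\OPT]$.

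Let $a(\pi)$ be the vector of ratios $F_l(\pi)/T_l$, over those $l\in\{0,\dots,L\}$ with $T_l>0$. (If there are none, any permutation will do.) For a probability vector $y$, maximizing $\langle y,a(\pi)\rangle$ is an instance of Problem~\ref{p:seq}. Averaging over the optimal distribution shows that its optimum is at least $1$. Theorem~\ref{t:main} therefore finds $\pi$ with $\langle y,a(\pi)\rangle\ge\rho$. This gives a separation oracle, rejecting every point, for
\[
\Big\{y\ge0:\ \sum_l y_l=1,\ \ \langle y,a(\pi)\rangle\le\rho-\delta\text{ for all }\pi\Big\}.
\]
The ellipsoid method returns polynomially many permutations whose constraints exclude every probability vector. By the minimax theorem, some distribution on these permutations has $\E F_l(\pi)\ge(\rho-\delta)T_l$ for all $l\in\{0,\dots,L\}$.

Collect the permutations found for all guesses of $T_0$, abandoning a guess if the oracle fails to separate. Over distributions on this collection, maximize $\E F_0$ subject to $\E F_l\ge(\rho-\delta)T_l$ for $l\in[L]$. A basic optimal solution uses at most $L+1$ permutations and has value at least $(\rho-\delta)(1-\delta)\OPT\ge(1-e^{-\gamma}-\eps)\OPT$.
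\end{proof}

\section{A Matching Lower Bound}

\begin{theorem}\label{t:lower}
For every $\gamma\in(0,1)$, there is $c>0$ such that the following holds for all sufficiently small $\eps>0$. Any randomized algorithm for Problem~\ref{p:seq} with expected approximation factor $1-e^{-\gamma}-\eps$ makes at least $n^{c/\eps}$ queries in the worst case, for infinitely many $n$. This holds even if only two of the functions $f_i$ are non-zero. In particular, polynomially many queries cannot achieve $1-e^{-\gamma}$.
\end{theorem}

\subsection{Planting a Hidden Optimum}

Let $\cV$ consist of $r$ disjoint blocks of $M$ elements each. A \emph{transversal} contains exactly one element of each block. For $g:2^{\cV}\to(0,1]$ with $g(\emptyset)=1$ and for $x\notin S$, let
\[
d_x(S)=1-\frac{g(S\cup\{x\})}{g(S)}.
\]
Call $g$ \emph{admissible}, with parameters $\theta\in(0,1)$ and $\beta,\ell>0$, if $\beta r\le1$, $\beta\ell\le\theta$, and
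\begin{itemize}
\item[(a)] $\gamma\beta/(1-\theta)\le d_x(S)\le(1-\theta)\beta$ for all $S$ and all $x\notin S$;
\item[(b)] $\sum_{x\in O\setminus S}d_x(S)\ge\gamma$ for every transversal $O$ and every $S$ with $|S\cap O|\le\ell$.
\end{itemize}

\begin{proposition}\label{pr:plant}
Let $\gamma\in(0,1)$, let $r$ be sufficiently large in terms of $\gamma$, and let $M\ge r^4$. Let $g$ be admissible, and put $f^0=\min\{1-g,\,1-1/r\}$. There are $\gamma$-weakly submodular functions $f^O:2^{\cV}\to[0,1]$, one for each transversal $O$, such that $f^O(O)=1-1/r$ and, for uniformly random $O$,
\[
\PP[f^O(S)\ne f^0(S)]\le M^{-\theta\ell/2}\qquad\text{for every fixed }S.
\]
\end{proposition}

The proof is in Appendix~\ref{app}. We apply the proposition with $\theta\ell\ge1$, as follows. Take an algorithm that makes at most $M^{\theta\ell/4}$ queries, including those that evaluate its output. Fix its random bits and answer its queries by $f^0$. By a union bound, its run on $f^O$ is identical except with probability $M^{-\theta\ell/4}\le1/r$. Hence, for some $O$, its expected value exceeds the optimum of the \emph{null instance} $f^0$ by at most $1/r$.

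\subsection{Proof of Theorem~\ref{t:lower}}

Fix $\theta\in(0,1/2)$ with $\gamma(1+2\theta)\le(1-\theta)^2(1-2\theta)$, which is possible because $\gamma<1$. Let $k$ be large, $M\ge(2k)^4$ and $n=2kM$. Split the products into classes $A$ and $B$, each made of $k$ blocks of size $M$. Put
\[
\gamma'=\gamma\Big(1+\frac{\theta}{16\sqrt k}\Big),\qquad \ell=\frac{\theta\sqrt k}{100}.
\]
Let $W_s$ be a sum of $s$ independent uniform signs, and write $y_+=\max\{y,0\}$. For integers $a,b\ge0$, define
\[
\phi(a,b)=\E\big(b-a+W_{(2k-a-b)_+}\big)_+-\mu,\qquad
\mu=\E(W_{2k})_+=k\binom{2k}{k}4^{-k}\ge\frac{\sqrt k}{2}.
\]
Then $\phi(0,0)=0$, increasing either argument by one changes $\phi$ by at most one, and
\begin{equation}\label{eq:subh}
\phi(a+1,b)+\phi(a,b+1)\ge2\phi(a,b).
\end{equation}
Indeed, if $a+b<2k$, then \eqref{eq:subh} is an equality and the two terms on its left differ by at most two. If $a+b\ge2k$, the claims hold because $y\mapsto y_+$ is convex and $1$-Lipschitz.

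With $a=|S\cap A|$ and $b=|S\cap B|$, define
\[
g_k(S)=\exp\Big(-\frac{\gamma'a}{k}\Big)\ \text{ on }A,\qquad
g_{2k}(S)=\exp\Big(-\frac{\gamma'}{2k}\big(a+b+\theta\phi(a,b)\big)\Big)\ \text{ on }A\cup B.
\]

\paragraph{Admissibility.}
Let $r\in\{k,2k\}$. For large $k$, every $d_x(S)$ of $g_r$ lies between $(1-2\theta)\gamma/r$ and $(1+2\theta)\gamma/r$. Take $\beta=\gamma(1+2\theta)/((1-\theta)r)$. The choice of $\theta$ gives (a) and $\beta r\le1$, and $\beta\ell\le\theta$ holds for large $k$.

For (b), note that $d_x(S)$ depends on $x$ only through its class. Counting each class $k$ times gives a total of at least $\gamma'-O(1/k)$. For $g_{2k}$ this uses \eqref{eq:subh}. Omitting the at most $\ell$ elements of $S\cap O$ costs at most $2\gamma\ell/k=\gamma\theta/(50\sqrt k)$. What remains is at least $\gamma$ for large $k$.

\paragraph{The instance.}
Choose a uniformly random transversal $O$ of all $2k$ blocks. Apply Proposition~\ref{pr:plant} to $g_k$ with $O\cap A$, and to $g_{2k}$ with $O$. Extend the first resulting function to $A\cup B$ by ignoring $B$. Let $f_k$ and $f_{2k}$ be these two functions multiplied by $1/2$, and let all other $f_i$ vanish. Listing $O\cap A$ and then $O\cap B$ shows that $\OPT\ge1-1/k$.

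Now take any permutation in the null instance. Suppose that its first $2k$ positions hold $a$ products of $A$, and let $y=(k-a)_+/k$. Then
\[
-\ln g_k(\pi[k]\cap A)\le\gamma'(1-y),\qquad
-\ln g_{2k}(\pi[2k])=\gamma'\Big(1+\theta y-\frac{\theta\mu}{2k}\Big).
\]
The average of these quantities is at most $\gamma'(1-\theta/(8\sqrt k))\le\gamma(1-\theta/(16\sqrt k))$. By concavity of $1-e^{-s}$, the null optimum is at most
\[
1-e^{-\gamma}-\frac{\gamma e^{-\gamma}\theta}{16\sqrt k}.
\]
The union bound following Proposition~\ref{pr:plant} applies to the queries to both functions together. So an algorithm with at most $M^{\theta\ell/4}$ queries has factor at most $1-e^{-\gamma}-c_1/\sqrt k$ for large $k$, where $c_1>0$ depends only on $\gamma$. Take $k=\lfloor(c_1/(2\eps))^2\rfloor$. Since $M\ge\sqrt n$, we have $M^{\theta\ell/4}=n^{\Omega(1/\eps)}$, and $M$ can be arbitrarily large. \qed

\begin{remark}
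The same bound applies to each criterion of Theorem~\ref{t:grp} separately. For the first, take $L=0$. For the second, make the objective above the only group, with threshold $1-1/k$.
\end{remark}

\section{Weakly Submodular Maximization over General Matroids}

We now maximize one $\gamma$-weakly submodular function $f$ over the independent sets of a matroid $\cM$ on $n$ elements, given by an independence oracle. For $\gamma\in(0,1)$, let $\tau\in(0,1)$ be the unique solution of
\[
(1-\tau)e^{\tau}=1-\gamma.
\]
We have $\tau>\gamma$ because $e^\tau>1$, and $\tau\le\sqrt{2\gamma}$ because $\gamma=\int_0^\tau se^s\,ds$.

\begin{theorem}\label{t:mat}\leavevmode
\begin{itemize}
\item[(i)] For every $\gamma\in(0,1]$, a randomized algorithm with running time polynomial in $n$ and $1/\gamma$ finds a base of expected value at least $\frac16\gamma^{3/2}\,\OPT$.
\item[(ii)] For every $\gamma\in(0,1)$ and $\eps>0$, no algorithm with polynomially many queries achieves the factor $1-e^{-\gamma\tau}+\eps$, even on partition matroids with unit capacities. Here $1-e^{-\gamma\tau}$ is strictly less than $1-e^{-\gamma}$ and at most $\sqrt2\,\gamma^{3/2}$.
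\end{itemize}
\end{theorem}

\subsection{The Rounding Step}

Let $S$ be independent and not a base, and let $B_1,\dots,B_J$ be bases of the contraction $\cM/S$. We work with the set of copies $U=\{(x,i):i\in[J],\ x\in B_i\}$ and call $i$ the \emph{layer} of $(x,i)$. For $R\subseteq U$, let $\varphi(R)$ be the value of $f$ on $S$ together with the elements that have a copy in $R$. The function $\varphi$ is $\gamma$-weakly submodular, since repeated elements only increase the right side of \eqref{eq:weak}. Let $R$ contain each copy independently with probability $p$. The \emph{potential} of the state $(S,B_1,\dots,B_J)$ is $\E\varphi(R)$.

By the exchange theorem of \citet{Bru}, for all $i,j$ there is a bijection $\sigma_{ij}:B_i\to B_j$ such that $B_j-\sigma_{ij}(x)+x$ is a base of $\cM/S$ for every $x\in B_i$. Such a bijection can be found by bipartite matching. For $u=(x,i)$, let
\[
\Gamma(u)=\{(\sigma_{ij}(x),j):j\in[J]\}.
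\]
To \emph{commit to $u$} is to add $x$ to $S$ and delete the copies in $\Gamma(u)$. This leaves $J$ bases of $\cM/(S+x)$, and hence a new state.

\begin{lemma}\label{l:round}
Let $t=Jp/(1-p)$. If $t<1/4$ and
\begin{equation}\label{eq:t}
t+\frac{3t^2}{\gamma(1-4t)}\le1,
\end{equation}
then committing to some $u\in U$ does not decrease the potential.
\end{lemma}

\begin{proof}
Committing to $u$ changes the potential by $G(u)-\Lambda(u)$, where
\[
G(u)=\E\varphi\big(u\mid R\setminus\Gamma(u)\big),\qquad
\Lambda(u)=\E\big[\varphi(R)-\varphi(R\setminus\Gamma(u))\big].
\]
We show that $\sum_u\Lambda(u)\le\sum_uG(u)$.

Define the \emph{cluster} $C(u,R)$ as the smallest subset of $R$ that contains $R\cap\Gamma(u)$ and contains $R\cap\Gamma(v)$ for each of its members $v$. Put $\omega_1=1$ and $\omega_j=1/\gamma$ for $j\ne1$. For $C=C(u,R)$, monotonicity and \eqref{eq:weak} give
\begin{equation}\label{eq:cl1}
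\varphi(R)-\varphi(R\setminus\Gamma(u))\le\varphi(C\mid R\setminus C)\le\omega_{|C|}\sum_{v\in C}\varphi(v\mid R\setminus C).
\end{equation}
Fix $u$, a set $C$, and $v\in C$. On the event $C(u,R)=C$, the set $R\setminus C$ avoids $\Gamma(v)$. The map $R\mapsto R\setminus C$ is injective on this event, and the probability of an outcome is $(p/(1-p))^{|C|}=(t/J)^{|C|}$ times that of its image. Therefore
\begin{equation}\label{eq:cl2}
\E\big[\varphi(v\mid R\setminus C)\,\mathbf 1_{C(u,R)=C}\big]
\le(t/J)^{|C|}\,\E\big[\varphi(v\mid R)\,\mathbf 1_{R\cap\Gamma(v)=\emptyset}\big]
\le(t/J)^{|C|}G(v).
\end{equation}

Next fix $v$ and $j\ge1$. We count the pairs $(u,C)$ such that $v\in C$, $|C|=j$, and $C=C(u,R)$ for some $R$. Number the members of $C$ by $1,\dots,j$ with $v$ first, which can be done in $(j-1)!$ ways. Let an extra vertex $0$ represent $u$, whether or not $u\in C$. By the definition of a cluster, there is a tree on $\{0,\dots,j\}$, rooted at $0$, in which the copy at each child lies in $\Gamma$ of the copy at its parent.

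Since the maps $\sigma$ are bijections, the copy at either end of a tree edge is determined by its layer and the copy at the other end. Starting from $v$, we can thus recover all the copies from the tree and the layers of the $j$ vertices other than $1$. By Cayley's formula, the number of pairs is at most $a_jJ^j$, where $a_j=(j+1)^{j-1}/(j-1)!$.

We have $a_1=1$, $a_2=3$ and, for $j\ge2$,
\[
\frac{a_{j+1}}{a_j}=\Big(1+\frac1{j+1}\Big)^j\Big(1+\frac1j\Big)\le e^{7/6}<4.
\]
Combining this count with \eqref{eq:cl1} and \eqref{eq:cl2},
\[
\sum_u\Lambda(u)\le\sum_vG(v)\sum_{j\ge1}\omega_ja_jt^j\le\Big(t+\frac{3t^2}{\gamma(1-4t)}\Big)\sum_vG(v)\le\sum_vG(v).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:mat}}

\paragraph{(i) The algorithm.}
Delete all loops, and let $k\ge1$ be the rank. Set $t=\sqrt\gamma/5$, for which the left side of \eqref{eq:t} is at most $4/5$. Let $\delta=1/100$, $J=\lceil k/\delta\rceil$ and $p=t/(J+t)$. Then $t=Jp/(1-p)$, $kp\le\delta$ and $Jp\ge(1-\delta)t$. Assume for now that expectations can be computed exactly.

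We build $B_1,\dots,B_J$ greedily. Let $R_i$ be the union of independent $p$-samples of $B_1,\dots,B_i$, with $R_0=\emptyset$. Choose the base $B_{i+1}$ to maximize $\sum_{x\in B_{i+1}}\E f(x\mid R_i)$. Comparison with an optimal base shows that this sum is at least $\gamma(\OPT-\E f(R_i))_+$. Counting only the outcomes in which exactly one element of $B_{i+1}$ is sampled, we get
\[
\E f(R_{i+1})-\E f(R_i)\ge p(1-p)^{k-1}\gamma\,(\OPT-\E f(R_i))_+ .
\]
The state $(\emptyset,B_1,\dots,B_J)$ therefore has potential at least
\[
\big(1-e^{-(1-\delta)^2\gamma t}\big)\OPT\ge0.176\,\gamma^{3/2}\,\OPT.
\]
Now commit $k$ times, each time to the copy that gives the largest potential. By Lemma~\ref{l:round}, the potential never decreases. At the end $S$ is a base and the potential is $f(S)$.

It remains to account for sampling. By \eqref{eq:weak} and the absence of loops, all values of $f$ lie in $[0,n\OPT/\gamma]$. By Hoeffding's inequality, $\mathrm{poly}(n,1/\gamma,1/\zeta)$ samples estimate all the expectations used to within $\zeta\OPT$, with probability at least $1-\zeta$. Each of the $J+k$ choices then loses at most $2k\zeta\OPT$. Taking $\zeta=\gamma^{3/2}/(1000k(J+k))$ leaves an expected value of at least $\gamma^{3/2}\OPT/6$.

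\paragraph{(ii) The lower bound.}
Put $a=\gamma/\tau<1$ and $b=1/\tau>1$. For $s\in[0,1)$, define
\[
w(s)=\max\Big\{a,\ \frac{1-bs}{1-s}\Big\},
\]
and let $w(1)=a$. The function $w$ is non-increasing, takes values in $[a,1]$, and satisfies $bs+(1-s)w(s)\ge1$. Its two branches meet at the point $s^*$ with $1-s^*=(b-1)/(b-a)=e^{-\tau}$. Since $bs^*+a(1-s^*)=1$,
\begin{equation}\label{eq:int}
\int_0^1w(s)\,ds=bs^*-(b-1)\tau+a(1-s^*)=\tau.
\end{equation}

Take $r$ blocks of size $M=r^4$, each with capacity one. Let $\nu(S)$ be the number of blocks that $S$ meets. For a small $\delta\in(0,1-a)$, let $g=e^{-\psi}$, where
\[
\psi(S)=\frac\gamma r\Big(\delta|S|+b\big(|S|-\nu(S)\big)+\sum_{i=0}^{\nu(S)-1}w(i/r)\Big).
\]
Thus an element gains most when its block is already occupied. Fix $\theta\in(0,1)$ with $a+\gamma\delta<(1-\theta)^2(a+\delta)$, and set
\[
\beta=\frac{\gamma(b+\delta)}{(1-\theta)r}=\frac{a+\gamma\delta}{(1-\theta)r},\qquad\ell=\sqrt r.
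\]
Then $\beta r\le1$, and $\beta\ell\le\theta$ for large $r$. All marginals of $\psi$ lie between $\gamma(a+\delta)/r$ and $\gamma(b+\delta)/r$, and
\[
(1-O(1/r))\,\psi(x\mid S)\le d_x(S)\le\psi(x\mid S).
\]
This gives (a) for large $r$. If $O$ is a transversal with $|S\cap O|\le\ell$, and $s=\nu(S)/r$, then
\[
\sum_{x\in O\setminus S}d_x(S)\ge\gamma\big(\delta+bs+(1-s)w(s)\big)-O(r^{-1/2})\ge\gamma
\]
for large $r$. So $g$ is admissible.

An independent set has $|S|=\nu(S)\le r$, so \eqref{eq:int} gives $\psi(S)\le\gamma(\delta+\tau+1/r)$. By Proposition~\ref{pr:plant}, an algorithm with at most $r^{\theta\sqrt r}$ queries has factor at most $1-e^{-\gamma(\tau+\delta)}+O(1/r)$. Since $n=r^5$, this number of queries is superpolynomial. Taking $\delta$ small and then $r$ large completes the proof. \qed

\begin{remark}
As $\gamma\to0$, condition \eqref{eq:t} permits $t=(1-o(1))\sqrt{\gamma/3}$. Letting $\delta$ and the sampling error tend to zero, the algorithm achieves $(1/\sqrt3-o(1))\gamma^{3/2}$. Part (i) improves on \citet{Fu} for small $\gamma$ only; for $\gamma$ near $1$, their factor is better.
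\end{remark}

\section{Conclusion and Open Problems}

For every submodularity ratio $\gamma$, the approximation threshold of the ranking problem is $1-e^{-\gamma}$, with or without group constraints. For fixed $\gamma<1$, coming within $\eps$ of it takes $n^{\Theta(1/\eps)}$ queries. Matroid constraints are strictly harder for every $\gamma<1$, and their threshold has order $\gamma^{3/2}$.

\noindent\textbf{Future Directions.}
We have not determined the exact threshold for matroids. As $\gamma\to0$, our bounds on its leading constant are $1/\sqrt3$ and $\sqrt2$. It would also be useful to characterize the classes of matroids on which $1-e^{-\gamma}$ can be approached.

\appendix
\section{Proof of Proposition~\ref{pr:plant}}\label{app}

Fix a transversal $O$. For $0\le j\le r$, let
\[
h_1(j)=1+\beta(\theta\ell-j),\qquad h_2(j)=\frac\beta\gamma(r-j),\qquad h=\min\{h_1,h_2\}.
\]
Then $h\ge0$, $h(r)=0$, and $\beta\le h(j)-h(j+1)\le\beta/\gamma$. Define
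\[
\tilde g(S)=g(S\setminus O)\,h(|S\cap O|),\qquad f=1-\min\{g,\tilde g\},\qquad f^O=\min\{f,\,1-1/r\}.
\]
Both $g$ and $\tilde g$ are non-increasing. So $f$ is monotone with values in $[0,1]$, and $f(O)=1$.

\paragraph{(I) Weak submodularity of $f$.}
Fix disjoint sets $S$ and $T$. Let $j=|S\cap O|$, $a=|T\setminus O|$, $b=|T\cap O|$ and $w=1-f(S)$. If $w=0$, there is nothing to prove. Otherwise, set
\[
D_1=\frac1{\gamma w}\sum_{x\in T\setminus O}f(x\mid S),\qquad D_2=\frac1{\gamma w}\sum_{x\in T\cap O}f(x\mid S).
\]
Inequality \eqref{eq:weak} says that both $g(S\cup T)$ and $\tilde g(S\cup T)$ are at least $w(1-D_1-D_2)$. We may assume $D_1+D_2<1$. It suffices to prove
\begin{equation}\label{eq:claim}
D_1\ge\beta a,\qquad D_2\ge\beta b,\qquad g(S\setminus O)\,h(j+b)\ge w(1-D_2).
\end{equation}
Indeed, (a) and \eqref{eq:claim} give
\begin{align*}
g(S\cup T)&\ge w(1-\beta)^{a+b}\ge w(1-D_1-D_2),\\
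\tilde g(S\cup T)&\ge(1-\beta)^a\,g(S\setminus O)\,h(j+b)\ge w(1-D_1)(1-D_2)\ge w(1-D_1-D_2).
\end{align*}
Note that $w\le g(S)\le g(S\setminus O)$. We prove \eqref{eq:claim} in two cases.

\emph{Case 1: $w=\tilde g(S)$.} For $x\in T\setminus O$, we have $f(x\mid S)\ge w\,d_x(S\setminus O)\ge w\gamma\beta$. For $x\in T\cap O$, we have $f(x\mid S)\ge\beta g(S\setminus O)\ge\beta w$. These bounds give the first two inequalities. The third follows from
\[
wD_2\ge\frac{b\beta}{\gamma}\,g(S\setminus O)\ge g(S\setminus O)\big(h(j)-h(j+b)\big).
\]

\emph{Case 2: $w=g(S)\le\tilde g(S)$.} Now $f(x\mid S)\ge w\,d_x(S)$ for all $x\in T$. By (a), $D_1\ge\beta a$ and $D_2\ge\beta b/(1-\theta)$. Also by (a),
\[
1-(1-\theta)\beta j\le\frac{g(S)}{g(S\setminus O)}\le h_1(j).
\]
Comparing the two ends gives $j\le\ell$. Since $\beta\ell\le\theta$, it follows that $g(S\setminus O)\le w/(1-\theta)$. Therefore
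\[
g(S\setminus O)\,h_1(j+b)\ge w-\beta b\,g(S\setminus O)\ge w(1-D_2).
\]
Because $j\le\ell$, condition (b) applies to $S$. Each of the $r-j-b$ elements of $O$ outside $S\cup T$ contributes at most $\beta$ to the sum in (b). Hence $\gamma D_2\ge\gamma-\beta(r-j-b)$, that is, $h_2(j+b)\ge1-D_2$. So $g(S\setminus O)\,h_2(j+b)\ge w(1-D_2)$ as well, and \eqref{eq:claim} holds.

\paragraph{(II) Truncation.}
If $f(S\cup\{x\})\ge1-1/r$ for some $x\in T$, then $f^O(x\mid S)=f^O(T\mid S)$. Otherwise $f^O(x\mid S)=f(x\mid S)$ for all $x\in T$, while $f^O(T\mid S)\le f(T\mid S)$. In both cases $f^O$ satisfies \eqref{eq:weak}.

\paragraph{(III) Indistinguishability.}
Suppose first that $j=|S\cap O|\le\theta\ell$. Then $h_1(j)\ge1$. Conditions (a) and (b) give $\beta(r-j)\ge\gamma$, so $h_2(j)\ge1$ too. Thus $\tilde g(S)\ge g(S)$ and $f^O(S)=f^0(S)$.

Taking $j=0$ shows that $\beta\ge\gamma/r$, so every $d_x$ is at least $\gamma^2/r$. If $|S|\ge r^2$, then $g(S)\le e^{-\gamma^2r}\le1/r$ for large $r$, and $f^O(S)=f^0(S)=1-1/r$.

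The two functions can therefore differ at $S$ only if $|S|<r^2$ and $S$ contains at least $s=\lfloor\theta\ell\rfloor+1$ elements of $O$. For a fixed $S$ with $|S|<r^2$, this has probability at most
\[
\binom{|S|}{s}M^{-s}\le(r^2/M)^s\le M^{-\theta\ell/2}.
\]
This completes the proof. \qed

\end{document}
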